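# Polynomial-Factor Approximation of Shortest Paths on Polytopes and the Hirsch Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well shortest paths on a polytope with $n$ facets can be approximated in polynomial time. The best previous lower bound is logarithmic, and for simple polytopes only exact hardness was known. We give a reduction that turns lower bounds on the diameter, even non-constructive ones, into inapproximability.

Assuming $\mathsf{NP}\not\subseteq\mathsf{ioSUBEXP}$, we prove that distances and diameters of simple polytopes can be approximated within a factor polynomial in $n$ if and only if the polynomial Hirsch conjecture holds. Combined with the recently announced disproof of that conjecture, our result excludes every polynomial factor, also for monotone paths. It then follows that no efficient pivot rule makes $n^{O(1)}$ pivots, even on nondegenerate linear programs where every vertex has a monotone path to the optimum within the Hirsch bound.

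Independently of that announcement, we prove that finding a path within the Hirsch bound is NP-hard even when a monotone path of length three exists.

**Keywords:** combinatorial shortest path, simple polytope, pivot rule, Hirsch conjecture, inapproximability

## 1 Introduction

Many local algorithms are walks on the graph of a polytope. The main example is the simplex method. It follows a *monotone* path, that is, a path along which a linear objective strictly increases. Reconfiguration of matchings and of independent sets gives further examples. In each case one wants to know whether a short path can be found efficiently when one exists.

Cardinal, Mann, Suzuki, Suzuki, Tamura and Zhou [5] studied this question on independent set polytopes. They proved that shortest paths and shortest monotone paths on polytopes with $O(n)$ facets are NP-hard to approximate within $(1-\varepsilon)\ln n$. They also asked for the gap to the trivial upper bound to be narrowed. For distances on arbitrary polytopes, the trivial upper bound is

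$$\Delta(n)=\text{the largest diameter of a polytope with at most } n \text{ facets}.$$

The *Hirsch bound* for a polytope $P$ with $n$ facets is $n-\dim P$. Santos [21] showed that the diameter can exceed it, while Kalai and Kleitman [15] proved $\Delta(n)\le n^{O(\log n)}$. The *polynomial Hirsch conjecture* states that $\Delta$ is bounded by a polynomial. A disproof was recently announced.

**Announced result** (OpenAI [19], as reported in [8]). *The function $\Delta$ is not bounded by any polynomial.*

We have not checked its proof, so every statement below that needs it lists it as a hypothesis. Our main theorem uses only this bare statement. It does not require the long polytopes to be explicit or to have small coefficients.

The announced result rules out a pivot rule that makes $n^{O(1)}$ pivots on all linear programs. One could still hope that long polytopes are the only obstruction, so that some efficient rule always stays within a polynomial of the optimal number of pivots. In this paper, we show that this hope fails as well.

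### 1.1 Related Work

**Shortest paths.** De Loera, Kafer and Sanità [9] proved that finding shortest monotone paths is NP-hard. Cardinal and Steiner [6] excluded every constant factor. To our knowledge, the logarithmic bound of [5] is the strongest so far. These results concern degenerate polytopes. For simple polytopes, where improving edges are exactly the pivots, NP-hardness was proved by Black and Steiner [4] and, for undirected paths, by Dorfer [10]. A nearly linear lower bound is known for the different problem of monotone circuit walks [3].

**Diameters.** Computing the diameter is NP-hard [11, 20], also for simple polytopes [4]. Wulf [22] proved $\Pi_2^p$-hardness and excluded some approximation factor larger than $1$.

**Ideas that we borrow.** Cutting a cube by a subset-sum hyperplane is the basis of [4]. The link between subset sums and degeneracy goes back to [7]. Using an extra coordinate to lead all vertices towards one interior point is the idea behind the rock extensions of Kaibel and Kukharenko [14]. We also use deformed products [1, 16] and the gluing of polytopes at a vertex [12, 21].

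### 1.2 Our Contribution

An *instance* $(P,c,s)$ consists of a polytope $P$ with $n$ facets, a linear objective $c$ with a unique maximizer $t$, and a vertex $s$. It is a *Hirsch instance* if

- the diameter of $P$ is at most $n-\dim P$, and
- every vertex has a monotone path to $t$ of length at most $n-\dim P$.

Our main result is the following.

**Theorem 1.** *Assume that $\mathsf{NP}\not\subseteq\mathsf{ioSUBEXP}$ and that $\Delta$ is not bounded by a polynomial. Then, for every constant $C\ge1$, no polynomial-time algorithm distinguishes Hirsch instances from instances in which every path from $s$ to $t$ is longer than $n^C$. This holds even for simple polytopes.*

The hypothesis on $\Delta$ is necessary, since otherwise the second case is empty for large $C$. For the same reason, no such theorem holds for $0/1$ polytopes, whose diameter is at most their dimension [18].

Our second result is an ordinary NP-hardness statement. Let $\kappa=\sup_n\Delta(n)/n$. Santos [21] proved that $\kappa>1$, and the announced result gives $\kappa=\infty$.

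**Theorem 2.** *For every constant $1\le C<\kappa$, it is NP-hard to distinguish instances with a monotone path of length at most $3$ from $s$ to $t$ from instances in which every path from $s$ to $t$ is longer than $Cn$.*

The case $C=1$ does not depend on the announced result. It raises the lower bound for general polytopes from logarithmic to linear.

#### Consequences for Approximation and Pivot Rules

The *monotone diameter* of an instance is the maximum, over all vertices, of the length of a shortest monotone path to $t$.

**Corollary 3.** *Assume $\mathsf{NP}\not\subseteq\mathsf{ioSUBEXP}$. Distances on simple polytopes can be approximated within $n^{O(1)}$ in polynomial time if and only if the polynomial Hirsch conjecture holds. The same is true for diameters. If the conjecture fails, then monotone distances and monotone diameters admit no such approximation either.*

**Corollary 4.** *Under the hypotheses of Theorem 1, no polynomial-time pivot rule reaches the optimum in $n^{O(1)}$ steps on all simple Hirsch instances. This holds even if the rule may take steps that decrease the objective.*

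Section 3 proves Theorem 1 and its consequences, and Section 4 proves Theorem 2.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Input polytopes are full-dimensional and given by rational inequalities, and redundant inequalities are removed by linear programming. A $d$-polytope is *simple* if every vertex lies on exactly $d$ facets. Two distinct vertices are then adjacent exactly when they share $d-1$ facets. The value $\Delta(n)$ is attained by a simple polytope [17].

Running times are measured in the binary size of the input. A $\rho$-approximation of a quantity $q$ is a number between $q$ and $\rho q$. A language is in $\mathsf{ioSUBEXP}$ if, for every $\gamma>0$, some algorithm running in time $2^{O(L^\gamma)}$ decides it on all inputs of length $L$, for infinitely many $L$.

**Problem.** We reduce from the NP-complete problem Subset Sum. Its input consists of positive integers $a_1,\dots,a_N$ and $b$. A *solution* is a vector $\zeta\in\{0,1\}^N$ with $a\cdot\zeta=b$.

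**Small parameters.** We choose a bounded number of parameters *sufficiently small*, one after another. Each time, we require certain univariate polynomials to have the sign that they have just to the right of $0$. There may be exponentially many of them, but they all arise from subdeterminants through Cramer's rule. After clearing denominators, their coefficients are integers bounded by $2^p$, where $p$ is polynomial in the size of the data chosen so far. A nonzero polynomial of this kind has no root in $(0,2^{-p-2}]$. Hence a valid choice can be written down in polynomial time.

**Arrangements.** An *arrangement* consists of a polytope $B\subseteq\mathbb R^e$ and affine functions $g_1,\dots,g_k$. Its *constraints* are the inequalities of $B$ and the equations $g_j=0$. A constraint is *tight* at a point if it holds there with equality. The arrangement is *generic* if, at every point of $B$, the tight constraints have linearly independent normals.

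In a generic arrangement, a *node* is a point of $B$ with $e$ tight constraints. A *move* goes from a node to another node that shares $e-1$ tight constraints with it. In particular, vertices of $B$ are nodes and edges of $B$ are moves. Given an objective $\Phi$ that is injective on the nodes, a move is *improving* if it increases $\Phi$.

**Lemma 5.** *From every node, at most $k$ improving moves lead to a vertex of $B$.*

*Proof.* Let the node $p$ lie in the relative interior of an $r$-dimensional face of $B$, where $r\ge1$. Exactly $r$ of the $g_j$ vanish at $p$, so $r\le k$. Drop one of these equations. The other $e-1$ tight constraints define a line, which meets $B$ in a segment with $p$ in its interior. Both ends are nodes on faces of smaller dimension, and one of them has a larger value of $\Phi$. Move there and repeat. ∎

The *lift* of an arrangement is the polytope

$$\widehat B=\{(p,y): p\in B,\ \ |g_j(p)|\le y_j\le M\ \text{ for } j\in[k]\},\qquad M=1+\max_{j,\;p\in B}|g_j(p)|.$$

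It has at most $3k$ more facets than $B$. We write $\hat p=(p,|g_1(p)|,\dots,|g_k(p)|)$. On $\widehat B$ we use the objective $\widehat\Phi=\Phi(p)-\theta\sum_j y_j$, with $\theta>0$ sufficiently small.

**Lemma 6.** *Let the arrangement be generic, and let $\Phi$ be injective on its nodes.*

1. *$\widehat B$ is simple, and its vertices project to nodes. Adjacent vertices project to the same node or to the ends of a move.*
2. *For every node $p$, the point $\hat p$ is a vertex. Every vertex over $p$ has a monotone path of length at most $k$ to $\hat p$.*
3. *An improving move from $p$ to $p'$ gives a monotone path of length at most $k+1$ from $\hat p$ to $\hat p'$.*
4. *If the node $p$ maximizes $\Phi$, then $\hat p$ is the unique maximizer of $\widehat\Phi$.*

*Proof.* At most one of the three inequalities on $y_j$ is tight, unless $y_j=g_j(p)=0$, in which case two are. So any $q$ tight inequalities of $\widehat B$ yield at least $q-k$ tight constraints of the arrangement. Taking $q=e+k+1$, $q=e+k$ and $q=e+k-1$ gives (1).

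The inequalities tight at $\hat p$ determine $p$ and then $y$, so $\hat p$ is a vertex. At any vertex over $p$, each $y_j$ equals $M$ or $|g_j(p)|$. Lowering one $y_j$ from $M$ to $|g_j(p)|$ keeps all other tight inequalities tight, so it follows an improving edge. This gives (2).

We take $\theta kM$ smaller than every gap between the values of $\Phi$ on nodes. Then $\widehat\Phi$ orders vertices over different nodes as $\Phi$ does, which gives (4).

For (3), cut the segment $pp'$ wherever some $g_j$ changes sign. There are at most $k$ cut points, and they are nodes. No $g_j$ changes sign on a piece, so the lifts of its ends share $e-1+k$ tight inequalities and are adjacent. ∎

## 3 Hardness for Simple Polytopes

Theorem 1 rests on the following unconditional reduction.

**Theorem 7.** *There is a polynomial-time algorithm that takes a simple polytope $Q$ with $m$ facets, two vertices $u,v$ of $Q$, and a Subset Sum input with $N$ numbers. It outputs an instance $(P,c,s)$, where $P$ is simple and has $O(m^4N)$ facets, with the following properties.*

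1. *If the Subset Sum input has a solution, then $(P,c,s)$ is a Hirsch instance.*
2. *Otherwise, $\operatorname{dist}_P(s,t)\ge\operatorname{dist}_Q(u,v)$.*

The idea is to add hyperplanes that form shortcuts through the interior of $Q$. Each hyperplane is *locked*: it can hold a node away from the vertices of $Q$ only while its own cube is set to a solution. A monotone path must be able to reach that setting from any position of the cube. We therefore provide one group of locks for each facet of $Q$, and tilt the facet so that its locks can be reset while we stand on it.

### 3.1 Construction

**The base.** Write $Q=\{x\in\mathbb R^d:\sigma_i(x)\ge0\text{ for } i\in[m]\}$. Let $I_w$ be the set of inequalities tight at a vertex $w$. Fix an objective $\psi$ with unique maximizer $v$, for example $-\sum_{i\in I_v}\sigma_i$.

Choose an interior point $o$ so close to $v$ that $\psi(o)>\psi(w)$ for all vertices $w\ne v$. Rescale the inequalities so that $\sigma_i(o)=1$ for all $i$. Let $S=\max_{i,\,x\in Q}\sigma_i(x)$.

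For each vertex $w$ there are unique numbers $\mu^w_i$, with $\mu_i^w=0$ for $i\notin I_w$, such that

$$\psi(x)=\psi(w)+\sum_{i}\mu^w_i\,\sigma_i(x).\tag{1}$$

We have $\mu^v_i\le0$ for all $i$. Setting $x=o$ gives

$$\sum_i\mu_i^w>0\qquad\text{for every vertex } w\ne v.\tag{2}$$

**The locks.** A *lock* is a triple $(f,i,\pm)$ with $f,i\in[m]$. Number the $k=2m^2$ locks by $j\in[k]$, with all minus-locks before all plus-locks. Introduce a variable $\lambda_f\in[0,1]$ for each $f\in[m]$, and a vector $z^j\in[0,1]^N$ for each lock $j$. Together they form a point $\omega\in[0,1]^\ell$, where $\ell=m+kN$.

*Block* $f$ consists of $\lambda_f$ and the coordinates of all locks with first entry $f$. For the lock $j=(f,i,\pm)$ and a sufficiently small $\eta>0$, define

$$g_j=(S+2)\,(a\cdot z^j-b)+\sigma_i(x)-\lambda_f+\eta^j .$$

The powers $\eta^j$ are distinct, and they are smaller for plus-locks than for minus-locks.

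**The deformation.** Let $\tau_f(\omega)$ be the sum of $1-\omega_r$ over the coordinates $\omega_r$ in block $f$. For $\varepsilon\ge0$, put

$$B_\varepsilon=\{(x,\omega):\ \omega\in[0,1]^\ell,\ \ \sigma_f(x)\ge\varepsilon\,\tau_f(\omega)\ \text{ for } f\in[m]\}.$$

Thus $B_\varepsilon\subseteq B_0=Q\times[0,1]^\ell$, in dimension $e=d+\ell$.

**Claim 8.** *For sufficiently small $\eta$, and then sufficiently small $\varepsilon>0$, the functions $g_j$ form generic arrangements with both $B_0$ and $B_\varepsilon$. The nodes of the two arrangements have the same sets of tight constraints.*

*Proof.* Suppose that the constraints tight at a point of $B_0$ have dependent normals, and take a minimal dependency. Its coefficients do not depend on $\eta$. It involves some $g_j$, because $B_0$ is simple. The same combination of the constant terms must vanish. But this combination is a polynomial in $\eta$ with a nonzero coefficient at $\eta^j$, so it does not vanish for small $\eta$.

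By continuity, every node of $B_0$ persists for small $\varepsilon$ with the same tight constraints. Conversely, suppose that a set of constraints is tight at some point of $B_\varepsilon$ for arbitrarily small $\varepsilon$. By compactness, it is tight at a point of $B_0$. Its normals are therefore independent for $\varepsilon=0$, and hence for small $\varepsilon$. If the set has $e$ elements, it defines a node of $B_0$.

Feasibility and independence depend only on signs of subdeterminants, so our convention on small parameters applies. ∎

We identify corresponding nodes, and we name them by their coordinates in $B_0$. The two arrangements then have the same moves.

**The objective.** On $B_\varepsilon$ consider

$$\Phi_0=\psi(x)-\varepsilon^2\sum_f\tau_f(\omega).$$

Let $\Phi(p)=\Phi_0(p)+\sum_{r\in[e]}\rho^{\,r}p_r$, with $\rho>0$ sufficiently small. Then $\Phi$ is injective on the nodes of $B_\varepsilon$ and preserves all strict comparisons made by $\Phi_0$. From now on, "improving" refers to $\Phi$ on $B_\varepsilon$.

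**Claim 9.** *For sufficiently small $\varepsilon$, the following hold.*

- *(a) If $\psi$ is larger at the node $p'$ than at the node $p$ in $B_0$, then $\Phi(p')>\Phi(p)$.*
- *(b) Consider a move in which $x$ stays at a vertex $w$ of $Q$, one coordinate of block $f$ changes, and all other coordinates of $\omega$ stay at $0$ or $1$. If $\mu^w_f>0$, decreasing this coordinate is improving. If $\mu_f^w\le0$, increasing it is improving.*

*Proof.* Part (a) holds because the value of $\Phi_0$ at a node tends to its value of $\psi$ in $B_0$ as $\varepsilon\to0$.

In (b), both ends of the move satisfy $\sigma_i(x)=\varepsilon\tau_i(\omega)$ in $B_\varepsilon$ for all $i\in I_w$. By (1), at both ends

$$\Phi_0=\psi(w)+\sum_i(\varepsilon\mu^w_i-\varepsilon^2)\,\tau_i(\omega).$$

The coefficient of $\tau_f$ is positive if $\mu_f^w>0$ and negative otherwise. Decreasing a coordinate of block $f$ increases $\tau_f$. ∎

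By Claim 9, the maximizer of $\Phi$ is the vertex $(v,\mathbf 1)$.

**The instance.** Put $R=k+6\ell(k+1)$ and $K=2R+1$. Let $G$ be the $2K$-gon with vertices $(i,\pm i(K-i))$ for $0\le i\le K$, and define

$$P=\widehat{B_\varepsilon}\times G.$$

The objective $c$ is $\widehat\Phi$ plus the first coordinate of $G$. The vertex $s$ consists of the lift of the node $(u,\mathbf 0)$ and any vertex of $G$.

By Lemma 6, $P$ is simple and $c$ has a unique maximizer $t$, which lies over $(v,\mathbf 1)$. The number of facets is at most $m+2\ell+3k+2K=O(m^4N)$. The construction takes polynomial time.

### 3.2 Correctness

We first treat inputs without a solution.

**Lemma 10.** *If there is no solution, then $\operatorname{dist}_P(s,t)\ge\operatorname{dist}_Q(u,v)$.*

*Proof.* Consider a point of $B_0$ with $z^j\in\{0,1\}^N$. Then $|a\cdot z^j-b|\ge1$, whereas $|\sigma_i(x)-\lambda_f+\eta^j|\le S+1$. Hence $g_j\ne0$.

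So at any point, at most $N$ constraints are tight among $g_j=0$ and the bounds on $z^j$. Counting the bounds on the $\lambda_f$ as well, at most $kN+m=\ell$ tight constraints are not inequalities of $Q$.

A node has $d+\ell$ tight constraints, so its $x$-part is a vertex of $Q$. The ends of a move share $d+\ell-1$ tight constraints, so their $x$-parts share $d-1$ facets and are equal or adjacent. By Lemma 6(1), a path from $s$ to $t$ projects to a walk from $u$ to $v$ in $Q$ that is no longer. ∎

Next, suppose that a solution $\zeta$ exists.

**Lemma 11.** *From every node, at most $6\ell$ improving moves lead to $(v,\mathbf 1)$.*

*Proof.* By Lemma 5, at most $k$ improving moves lead to a vertex $(w,\omega)$. If $w=v$, go to Step 5. Otherwise, (2) gives an index $f\in I_w$ with $\mu_f^w>0$.

*Step 1: reset a block.* Set the coordinates of block $f$ to $0$, one at a time. These moves are improving by Claim 9(b).

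*Step 2: leave the facet.* Follow the edge of $Q$ from $w$ that leaves facet $f$, and call its other end $w'$. By (1), $\psi$ increases. If $w'=v$, go to Step 5.

*Step 3: open the locks.* For $i\in I_{w'}$, let $j(i)$ be the lock $(f,i,+)$ if $\mu_i^{w'}>0$, and $(f,i,-)$ otherwise. Raise each $z^{j(i)}$ from $\mathbf 0$ to $\zeta$, one coordinate at a time. Since $f\notin I_{w'}$, we have $\mu_f^{w'}=0$, so these moves are improving. Now

$$g_{j(i)}=\sigma_i(x)-\lambda_f+\eta^{j(i)}\qquad\text{for all } i\in I_{w'}.$$

*Step 4: cross the interior.* For $\lambda\in[0,1]$, define $x(\lambda)$ by

$$\sigma_i(x(\lambda))=\max\{0,\ \lambda-\eta^{j(i)}\}\qquad\text{for } i\in I_{w'}.$$

As $\eta\to0$, this curve converges uniformly to $(1-\lambda)w'+\lambda o$. Every $\sigma_i$ with $i\notin I_{w'}$ is positive on that segment. So for sufficiently small $\eta$, the curve lies in $Q$, and $\psi(x(1))$ exceeds the value of $\psi$ at every vertex other than $v$. These requirements on $\eta$ concern only the endpoints of the linear pieces of the curve, and they do not depend on $\zeta$.

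Raise $\lambda_f$ from $0$ to $1$, keeping $x=x(\lambda_f)$. The curve has $d+1$ linear pieces. Along each piece, $\ell-1$ cube bounds are tight. In addition, for each $i\in I_{w'}$, either $\sigma_i=0$ or $g_{j(i)}=0$ holds throughout the piece. One more constraint is tight at each end. Thus each piece is a move.

The first move has $x=w'$ and is improving by Claim 9(b). On a later move, (1) shows that $\psi$ has slope $\sum_{i\in J}\mu_i^{w'}$, where $J\neq\emptyset$ is the set of indices whose breakpoint $\eta^{j(i)}$ has been passed. Plus-locks are passed first. So either all terms of the sum are positive, or the sum contains all positive terms and is at least $\sum_i\mu_i^{w'}>0$. The move is improving by Claim 9(a).

Now apply Lemma 5 again. By Claim 9(a), improving moves never decrease $\psi$. Hence the vertex that we reach has $x=v$.

*Step 5: finish.* Raise all coordinates of $\omega$ to $1$. These moves are improving, since all $\mu_i^v\le 0$.

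Steps 1, 3 and 5 take at most $\ell$ moves each. The remaining moves number at most $2k+d+2\le3\ell$. ∎

*Proof of Theorem 7.* Lemma 10 gives the second property. For the first, Lemmas 6 and 11 show that every vertex of $\widehat{B_\varepsilon}$ has a monotone path of length at most $R$ to the optimum. The diameter and the monotone diameter of $G$ equal $K$. So $P$ has diameter at most $2R+K$ and monotone diameter at most $R+K$. Finally, $\widehat{B_\varepsilon}$ has more facets than dimensions, so

$$n-\dim P\ \ge\ 1+(2K-2)\ =\ 2R+K.\qquad∎$$

### 3.3 Inapproximability

To apply Theorem 7, we need a long polytope $Q$. We find one by exhaustive search. This is affordable because a superpolynomial lower bound lets us take $Q$ with far fewer facets than the length of the input.

We use the following standard result of real algebraic geometry [2].

**Fact 12.** *Consider $r$ polynomials of degree at most $\delta\ge2$ in $q$ variables, with integer coefficients of at most $\beta$ bits. The sign vectors that they take on $\mathbb R^q$ can be listed in time $\beta^{O(1)}(r\delta)^{O(q)}$. Each is taken at a point of norm at most $2^{\beta(r\delta)^{O(q)}}$.*

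**Lemma 13.** *In time $2^{O(m^3)}$, one can compute a rational simple polytope with at most $m$ facets and two of its vertices at distance $\Delta(m)$.*

*Proof.* Take a simple polytope attaining $\Delta(m)$, say of dimension $d$ with $m'\le m$ facets. Let $X\in\mathbb R^{m'\times(d+1)}$ be the augmented matrix of its inequalities. Small perturbations preserve its graph, so we may assume that all minors of $X$ are nonzero.

By Cramer's rule, the signs of the minors determine which sets of inequalities define vertices. So every matrix with the same signs describes a simple polyhedron with the same graph. This polyhedron is bounded, because every vertex has $d$ neighbors.

It therefore suffices to find a rational matrix for each attainable vector of nonzero signs, for all $d<m'\le m$. We then compute the graphs by brute force and keep a bounded polyhedron of largest diameter.

There are at most $4^m$ minors, of degree at most $m$, in at most $m^2$ variables. Fact 12 lists their sign vectors in time $2^{O(m^3)}$. Fix one without zeros, and let $F_1,F_2,\dots$ be the minors multiplied by their signs.

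Apply the norm bound to the system $Y>0$, $\;YF_i(X)>1$, where $Y$ is a new variable. For an integer $W=2^{2^{O(m^3)}}$, it shows that the box $[-W,W]^{m'\times(d+1)}$ contains a point with all $F_i>1/W$. Repeatedly bisect a longest side of the box, using Fact 12 to keep a half that contains such a point. The $F_i$ are $W^{O(m)}$-Lipschitz on the box. So after $2^{O(m^3)}$ bisections they are positive on the whole remaining box, and we output one of its corners. ∎

*Proof of Theorem 1.* Suppose that a polynomial-time algorithm distinguishes the two cases for some $C$. Fix a language in $\mathsf{NP}$ and a rational $0<\gamma<1$.

On an input of length $L$, put $m=\lfloor L^{\gamma/4}\rfloor$ and compute $Q,u,v$ by Lemma 13. Reduce the input to Subset Sum, apply Theorem 7, and run the assumed algorithm. The total time is $2^{O(m^3)}L^{O(1)}=2^{O(L^\gamma)}$.

The resulting polytope has $n=L^{O(1)}$ facets. Since $L<(m+1)^{4/\gamma}$, there is a constant $E$ with $n^C\le(m+1)^E$.

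Inputs in the language give Hirsch instances. The other inputs give $\operatorname{dist}_P(s,t)\ge\Delta(m)$. So the procedure is correct on all inputs of length $L$ whenever $\Delta(m)>(m+1)^E$. This holds for infinitely many $m$, and every $m$ arises from some $L$. Hence $\mathsf{NP}\subseteq\mathsf{ioSUBEXP}$, a contradiction. ∎

*Proof of Corollaries 3 and 4.* If $\Delta(n)\le n^C$, then the number $n^C$ is an $n^C$-approximation of the diameter and of every nonzero distance.

Conversely, all four quantities in Corollary 3 are at most $n$ on Hirsch instances, and they are always at least $\operatorname{dist}_P(s,t)$. An $n^C$-approximation would therefore contradict Theorem 1 with exponent $C+1$.

If a pivot rule needs at most $n^C$ steps on simple Hirsch instances, simulate it for $n^C$ steps. Accept exactly when it has produced a path to $t$. This also contradicts Theorem 1. ∎

More information about long polytopes gives stronger conclusions.

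**Corollary 14.** *Consider the distinguishing problem of Theorem 1, for any constant $C\ge 1$.*

1. *Suppose that $\log\Delta(m)/\log m\to\infty$. Under the exponential time hypothesis, the problem cannot be solved in time $2^{n^{1-\delta}}\cdot\mathrm{size}^{O(1)}$ for any $0<\delta<1$.*
2. *Suppose that simple polytopes with at most $m$ facets, together with two vertices at distance $m^{\omega(1)}$, can be constructed in time $m^{O(1)}$. Then the problem is NP-hard, even with $n^C$ replaced by $\mathrm{size}^C$.*

*Proof.* For (1), a 3-CNF formula with $L$ clauses reduces to Subset Sum with $O(L)$ numbers. Take $m=\lfloor L^{\delta/4}\rfloor$ in the proof of Theorem 1. Then $n=O(L^{1+\delta})$, and the formula is decided in time $2^{o(L)}$ for all large $L$. This contradicts the exponential time hypothesis by the sparsification lemma [13].

For (2), apply Theorem 7 with $m$ equal to the size of the Subset Sum input. The resulting instance has size $m^{O(1)}$. ∎

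## 4 When the Optimum Is Three Steps Away

If $P$ may be degenerate, all locks can be opened in a single step.

**Proposition 15.** *Let $Q$ be a polytope of dimension $d\ge2$ with $m$ facets, and let $u\ne v$ be vertices. Given also a Subset Sum input with $N$ numbers, one can construct in polynomial time an instance $(P,c,s)$ with at most $m+O(dN)$ facets such that the following hold.*

1. *If there is a solution, then there is a monotone path of length $3$ from $s$ to $t$.*
2. *Otherwise, $\operatorname{dist}_P(s,t)\ge\operatorname{dist}_Q(u,v)$.*

### 4.1 Construction

Choose affine functions $h_1,\dots,h_{d-1}$ whose common zero set is the line through $u$ and $v$. Scale them so that $|h_j|\le\frac12$ on $Q$. Put $A=1+b+\sum_r a_r$ and $K_j=(5A)^j$, and define

$$Z=\{(\lambda,z^1,\dots,z^{d-1}):\ 0\le z^j_r\le1-|\lambda|\ \text{ for } j\in[d-1],\ r\in[N]\},$$

$$g_j=a\cdot z^j-b+K_j\lambda+h_j(x).$$

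Let $P$ be the lift of the arrangement formed by $Q\times Z$ and the $g_j$. Let $s$ and $t$ be the lifts of $(u,-1,\mathbf 0)$ and $(v,1,\mathbf 0)$.

With $\psi$ as in Section 3, set $c=\psi(x)+\lambda-\theta\sum_jy_j$. For sufficiently small $\theta$, its unique maximizer is $t$.

### 4.2 Correctness

*Proof of Proposition 15.* Suppose that $\zeta$ is a solution, and write $\bar\zeta=(\zeta,\dots,\zeta)$. Since $b>0$, we have $\zeta\ne\mathbf 0$. So $(0,\bar\zeta)$ is a vertex of $Z$, adjacent to both vertices $(\pm1,\mathbf 0)$. Consider the sequence

$$(u,-1,\mathbf 0),\quad(u,0,\bar\zeta),\quad(v,0,\bar\zeta),\quad(v,1,\mathbf 0).$$

The first and last segments are edges of $Q\times Z$. Each $g_j$ vanishes at one of their ends and so does not change sign on them. Hence they lift to edges of $P$.

The face of $P$ with $(\lambda,z)=(0,\bar\zeta)$ and $y=\mathbf 0$ is a copy of $\{x\in Q:h_j(x)=0\text{ for all } j\}$, which is the segment $uv$. So the middle segment also lifts to an edge. Each step increases $\psi+\lambda$, so the path is monotone.

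Now suppose that there is no solution. Take any point $p=(x,\lambda,z,y)$ of $P$, and let $J=\{j:g_j(p)=0\}$. Call $j\in J$ *rigid* if $z^j=(1-|\lambda|)\zeta$ for some $\zeta\in\{0,1\}^N$. In that case, put $\alpha=a\cdot\zeta\ne b$. From $g_j=0$ we obtain

$$\tfrac12\le|\alpha-b+h_j(x)|=\big|\,\alpha|\lambda|-K_j\lambda\,\big|\le2K_j|\lambda|
\qquad\text{and}\qquad K_j|\lambda|=|a\cdot z^j-b+h_j(x)|\le A.$$

Thus $|\lambda|\in[\,1/(4K_j),\,A/K_j\,]$. These intervals are pairwise disjoint subsets of $(0,1)$. So at most one index is rigid, and if one is, then $0<|\lambda|<1$.

Let $V$ be the space of directions in which $(\lambda,z)$ can move both ways within $Z$.

- For a non-rigid $j\in J$, some coordinate of $z^j$ lies strictly between its bounds. This gives a direction in $V$ that changes only $g_j$.
- For a rigid $j$, change $\lambda$ and scale $z$ in proportion to $1-|\lambda|$. This direction lies in $V$ and changes $g_j$ at rate $K_j\pm\alpha\ne0$.

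Hence directions in $V$ can change the values $(g_j)_{j\in J}$ at arbitrary rates.

Consequently, every direction in which $x$ can move both ways within $Q$ extends to such a direction for $p$ within $P$. Indeed, we use $V$ to keep $g_j=0$ for $j\in J$. For $j\notin J$, we let $y_j$ follow $|g_j|$ if the two are equal, and keep $y_j$ fixed otherwise.

So the smallest face of $P$ containing $p$ has dimension at least that of the smallest face of $Q$ containing $x$. In particular, vertices project to vertices. The midpoint of an edge projects into a face of dimension at most one, which then contains the projections of both ends. Thus a path from $s$ to $t$ projects to a walk from $u$ to $v$ that is no longer. ∎

*Proof of Theorem 2.* Fix a rational simple $d$-polytope $Q$ with $m$ facets and vertices $u,v$ at distance $D>Cm$. We glue $r$ copies of $Q$ in a row, in a way that keeps the coefficients short.

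Using the slacks at $u$ as coordinates, write $Q=\{x\ge0:\alpha_j\cdot x\le1\text{ for } j\in[m-d]\}$, so that $u=0$. Let $|x|$ denote the sum of the coordinates. Choose an integer $H$ with $H|w|>1$ for every vertex $w\ne u$. Then $H$ exceeds all entries of the $\alpha_j$. The projective involution $x\mapsto x/(H|x|-1)$ maps $Q\cap\{H|x|>1\}$ onto

$$E=\{x\ge0:\ H|x|-\alpha_j\cdot x\ge1\ \text{ for } j\in[m-d]\}.$$

The graph of $E$ is that of $Q$, with $u$ removed and the edges at $u$ turned into rays along the axes. For a large constant $W$, the set $U=\{x\ge0:|x|\le W\}$ contains all vertices of $E$, and $E$ agrees with the orthant outside $U$.

Let $v'$ be the image of $v$. Fix a rational affine map $T$ from the orthant onto the cone of $E$ at $v'$. Choose it so that $T(U)$ lies in $U\cap E$ and misses all facets of $E$ not containing $v'$.

Put $E_1=E$ and $E_{r+1}=E\cap T(E_r)$. By induction, $E_r$ agrees with the orthant outside $U$, and $E_{r+1}$ arises from $E$ by replacing $v'$ with a copy of $E_r$.

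The polytope $Q_r=E_r\cap\{|x|\le W+1\}$ has at most $r(m-d)+d+1$ facets. It is described by powers of the fixed map $T$, so it can be computed in time $r^{O(1)}$. A path from the facet $|x|=W+1$ to the innermost copy of $v$ crosses all $r$ copies, and spends at least $D-1$ steps on each.

Apply Proposition 15 to $Q_r$, using a vertex of that facet and the innermost copy of $v$. The instance has $n\le r(m-d)+O(N)$ facets. If there is no solution, then $\operatorname{dist}_P(s,t)\ge r(D-1)$. Since $D-1>C(m-d)$, this exceeds $Cn$ when $r$ is a sufficiently large constant multiple of $N$. ∎

## 5 Conclusion and Future Work

We showed that a long polytope can be equipped with shortcuts that are as hard to find as a solution of Subset Sum. Assuming $\mathsf{NP}\not\subseteq\mathsf{ioSUBEXP}$, polynomial-factor approximation of distances is therefore possible only if the trivial diameter bound already provides it.

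Three questions remain.

1. The polytopes found in Lemma 13 may have very long coefficients. Theorem 1 thus concerns factors polynomial in the number of facets, and it does not exclude factors polynomial in the binary size. By Corollary 14(2), an efficiently constructible counterexample to the polynomial Hirsch conjecture would exclude those too, assuming only $\mathsf P\ne\mathsf{NP}$.
2. Our Hirsch instances contain faces of large diameter. Can short paths be found efficiently when every face has small diameter?
3. Our polytopes are not $0/1$ polytopes, so our results do not address the questions of [5] on bipartite graphs and graphs of bounded treewidth.

## References

[1] N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. *Contemp. Math.* 223:57–90, 1999.

[2] S. Basu, R. Pollack and M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. *J. ACM* 43:1002–1045, 1996.

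[3] A. E. Black, C. Nöbel and R. Steiner. Short circuit walks in fixed dimension. Preprint, 2025.

[4] A. E. Black and R. Steiner. Finding short paths on simple polytopes. arXiv:2603.05482, 2026.

[5] J. Cardinal, K. Mann, A. Suzuki, T. Suzuki, Y. Tamura and X. Zhou. Finding shortest reconfiguration sequences on independent set polytopes. arXiv:2604.24132, 2026.

[6] J. Cardinal and R. Steiner. Inapproximability of shortest paths on perfect matching polytopes. *Math. Program.* 210:147–163, 2025.

[7] R. Chandrasekaran, S. N. Kabadi and K. G. Murty. Some NP-complete problems in linear programming. *Oper. Res. Lett.* 1:101–104, 1982.

[8] Y. Chen and A. Wiebe. Non-realizability of 4091 topological prismatoids. arXiv:2611.38348, 2026.

[9] J. A. De Loera, S. Kafer and L. Sanità. Pivot rules for circuit-augmentation algorithms in linear optimization. *SIAM J. Optim.* 32:2156–2179, 2022.

[10] J. Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.

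[11] A. M. Frieze and S.-H. Teng. On the complexity of computing the diameter of a polytope. *Comput. Complexity* 4:207–219, 1994.

[12] F. Holt and V. Klee. Many polytopes meeting the conjectured Hirsch bound. *Discrete Comput. Geom.* 20:1–17, 1998.

[13] R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63:512–530, 2001.

[14] V. Kaibel and K. Kukharenko. Rock extensions with linear diameters. *SIAM J. Discrete Math.* 38, 2024.

[15] G. Kalai and D. J. Kleitman. A quasi-polynomial bound for the diameter of graphs of polyhedra. *Bull. Amer. Math. Soc.* 26:315–316, 1992.

[16] V. Klee and G. J. Minty. How good is the simplex algorithm? In *Inequalities III*, 159–175, 1972.

[17] V. Klee and D. W. Walkup. The $d$-step conjecture for polyhedra of dimension $d<6$. *Acta Math.* 117:53–78, 1967.

[18] D. Naddef. The Hirsch conjecture is true for (0,1)-polytopes. *Math. Program.* 45:109–110, 1989.

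[19] OpenAI. Announcement of polytopes with superpolynomial diameter, 2026. Cited here through [8].

[20] L. Sanità. The diameter of the fractional matching polytope and its hardness implications. *FOCS*, 2018.

[21] F. Santos. A counterexample to the Hirsch conjecture. *Ann. of Math.* 176:383–412, 2012.

[22] L. Wulf. Computing the polytope diameter is even harder than NP-hard (already for perfect matchings). Preprint, 2025.
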